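\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\F}{\mathcal F}
\newcommand{\bS}{\mathbb S}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\rO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Howe duality for non-linear double covers]{Howe duality for non-linear double covers \\ of $\GL_n(\R)$ and $\rO(n,n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

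\begin{document}

\begin{abstract}
We restrict the theta representations of the non-linear double covers of $\GL_n(\R)$ and $\rO(n,n+1)$ to block diagonal dual pairs. Howe duality is proved in every rank and signature, and the representations of the smaller member that have a non-zero lift are determined.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a positive definite real quadratic space of dimension $n\geq 3$. We treat two cases side by side. In case $\rO$, let $Q$ be negative definite of dimension $n+1$. In case $\GL$, let $Q=0$. Put $V=P\oplus Q$. Let $\tilde G$ be the double cover of $\rO(V)$, respectively $\GL(V)$, whose maximal compact subgroup is $\Pin(P)\times \rO(Q)$. It is not a linear group. Call an element \emph{even} if its connected component meets $\Spin(P)\times\rO(Q)$. Let $G$ be $\tilde G$ if $n$ is odd, and the even subgroup if $n$ is even.

Choose orthogonal decompositions $P=P_1\oplus P_2$ and $Q=Q_1\oplus Q_2$, and put
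\[
V_i=P_i\oplus Q_i,\qquad p_i=\dim P_i,\qquad q_i=\dim Q_i .
\]
If $n$ is odd and $p_i$ is even, let $G_i$ be the inverse image in $\tilde G$ of $\rO(V_i)$, respectively $\GL(V_i)$. Otherwise let $G_i$ be the even part of that inverse image. (Some such choice is necessary, because odd elements of $\Pin(P_1)$ and $\Pin(P_2)$ anticommute.) Then $G_1$ and $G_2$ are commuting subgroups of $G$. We write $K$, $K_i$ for the maximal compact subgroups, and $\g=\fk\oplus\p$, $\g_i=\fk_i\oplus\p_i$ for the complexified Cartan decompositions.

\medskip

The group $G$ has a theta representation $\Pi$. It is the real version of the representation of Kazhdan and Patterson \cite{KP} in case $\GL$, and of Bump, Friedberg and Ginzburg \cite{BFG1} in case $\rO$. Let $S$ be the spin module of $\Spin(P)$ if $n$ is odd, and a half-spin module if $n$ is even. We need one fact about $\Pi$, due to Loke and Savin \cite{LS1} in case $\rO$ and to Lucas \cite{Lu} in case $\GL$ (see also \cite{Ts}). It is an irreducible $(\g,K^0)$-module, and
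\begin{equation}\label{E:types}
\Pi|_{K^0}=\bigoplus_\lambda S(\lambda)\otimes[\lambda]\quad(\text{case }\rO),\qquad
\Pi|_{K^0}=\bigoplus_\lambda S(2\lambda)\quad(\text{case }\GL).
\end{equation}
Here $\lambda$ runs over partitions with at most $r=\lfloor n/2\rfloor$ parts, $[\lambda]$ is the $\SO(Q)$-module of highest weight $\lambda$, and $S(\lambda)$ has highest weight $(\lambda_1+\frac12,\dots,\pm(\lambda_r+\frac12))$, with the same sign as for $S$. In case $\GL$ the center of $\g$ acts by zero. The action of $K^0$ extends to $K$ by Proposition \ref{P:gr}.

Over fields containing the fourth roots of unity, the restriction of $\Pi$ to the orthogonal pairs was used in \cite{BFG2} to lift automorphic forms, and the lift of unramified representations was studied there; see also \cite{Lei}. That assumption excludes $\R$. Over $\R$, Loke and Savin found the correspondence of infinitesimal characters \cite{LS1} and studied pairs with a compact member \cite{LS2}. We know of no earlier duality theorem for these real families with both members non-compact.

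Our purpose is to prove such a theorem. All representations are genuine, and are understood as $(\g_i,K_i)$-modules. If $\pi$ is an irreducible $(\g_1,K_1)$-module, the largest $\pi$-isotypic quotient of $\Pi$ has the form
\[
\pi\otimes\Theta(\pi)
\]
for a $(\g_2,K_2)$-module $\Theta(\pi)$. Theorem \ref{T:howe} says that a non-zero $\Theta(\pi)$ has finite length and a unique irreducible quotient $\theta(\pi)$, and that $\theta$ is one-to-one. Theorem \ref{T:occur} decides when $\Theta(\pi)\neq 0$, if $G_1$ is the smaller member. In case $\GL$ this always holds. In case $\rO$ it is decided by one inequality between degrees of types of $\pi$.

Both theorems are deduced from generators and relations for lifts of types. Degrees and joint harmonics are due to Howe \cite{Ho1}. The comparison of types in both directions is the argument of \cite{Ho1} and \cite{Sa1}, and we count multiplicities as Geng and Wu \cite{GW} do for classical dual pairs. In \cite{Ho1} and \cite{Sa1} the lift of a $K_1$-type is controlled by the centralizer of $K_1$, which is larger than $G_2$. In our groups that centralizer gives, in general, nothing new. We read off generators from the associated graded module of $\Pi$, as is done in \cite{Sa2} for some exceptional pairs. Relations come from a see-saw that exists on the graded module. These computations occupy the last two sections.

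\section{Main results}

For a partition $\lambda$, let $\lambda'_1,\lambda'_2,\dots$ be its column lengths, and put $\ell(\lambda)=\lambda'_1$. A genuine type of $\Spin(p)$ is uniquely of the form $\sigma(\lambda)$, where $\sigma$ is an irreducible spin or half-spin module and $\ell(\lambda)\leq p/2$. The same notation applies to $\Pin(p)$ for even $p>0$. There $\sigma$ is the spin module, and $\sigma(\lambda)$ restricts to the sum of the two types of $\Spin(p)$ attached to $\lambda$. For $p\leq 1$ we have $\Spin(p)=\{\pm1\}$. The types of $\rO(q)$ are the $[\mu]$ with $\mu'_1+\mu'_2\leq q$, in Weyl's parametrization. Put
\[
\deg\big(\sigma(\lambda)\otimes[\mu]\big)=|\lambda|+|\mu| .
\]
The degree of a $K_i$-type depends only on its restriction to $K_i^+=\Spin(P_i)\times\rO(Q_i)$. Let $d(\pi)$ be the least degree of a type of $\pi$. In case $\rO$, let $\chi$ be the quadratic character of $G_1$ that is given on $K_1$ by the determinant of $\rO(Q_1)$. For $\tau=\sigma(\lambda)\otimes[\mu]$ we have
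\begin{equation}\label{E:twist}
\deg(\tau\otimes\chi)=\deg\tau+q_1-2\ell(\mu).
\end{equation}

The restriction of $S$ to $K_1\times K_2$ is a multiplicity free sum of products $\sigma_1\otimes\sigma_2$, in which either factor determines the other. There are two summands if $p_1$ and $p_2$ are both even and positive, and one otherwise. If $p_2>0$, every $\sigma_1$ appears. For $\sigma_1\otimes\sigma_2\subset S$, consider the pairs of types
\begin{align*}
\tau&=\sigma_1(\lambda)\otimes[\mu], & \tau'&=\sigma_2(\mu)\otimes[\lambda] &&(\text{case }\rO),\\
\tau&=\sigma_1(\lambda), & \tau'&=\sigma_2(\lambda) &&(\text{case }\GL),
\end{align*}
where the partitions are such that both $\tau$ and $\tau'$ are defined. We call these types \emph{harmonic}. The map $\tau\mapsto\tau'$ is a degree preserving bijection from the harmonic types of $K_1$ to those of $K_2$.

\smallskip

Filter $\Pi$ by $\Pi_m=U_m(\g)S$, with $\Pi_m=0$ for $m<0$. We write $M[\tau]$ for the $\tau$-isotypic part of a module $M$. The lift of a $K_2$-type $\tau'$ is the $(\g_1,K_1)$-module $\Theta(\tau')=\Hom_{K_2}(\tau',\Pi)$. By Propositions \ref{P:gen} and \ref{P:harm}, for every $K_1$-type $\tau$ and every $m$ we have
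\begin{equation}\label{E:gen}
\Pi[\tau]=U(\g_2)\,\Pi_{\deg\tau}[\tau],
\end{equation}
\begin{equation}\label{E:harm}
\Pi_m\big/\big(\Pi_{m-1}+(\p_1+\p_2)\Pi_{m-1}\big)\cong\bigoplus_{\substack{\tau\text{ harmonic}\\ \deg\tau=m}}\tau\otimes\tau' .
\end{equation}
The roles of $G_1$ and $G_2$ can be exchanged in these statements.

\begin{lemma}\label{L:quot}
Let $N$ be a non-zero quotient of $\Pi$ as a $(\g_1\oplus\g_2,K_1\times K_2)$-module. Let $d$ be the least integer such that $\Pi_d$ has non-zero image in $N$. Then $d$ is the least degree of a $K_1$-type of $N$, and also the least degree of a $K_2$-type. Every $K_1$-type $\tau$ of $N$ of degree $d$ is harmonic, and $N$ contains a copy $E$ of $\tau\otimes\tau'$ such that
\[
N[\tau]=U(\g_2)E,\qquad N[\tau']=U(\g_1)E.
\]
\end{lemma}
\begin{proof}
The image $N_d$ of $\Pi_d$ is a non-zero quotient of \eqref{E:harm} for $m=d$, so $N$ has types of degree $d$ for both groups. By \eqref{E:gen} it has none of smaller degree. If $\tau$ occurs in $N$ and has degree $d$, then $N[\tau]=U(\g_2)N_d[\tau]$. Hence $N_d[\tau]\neq0$, and by \eqref{E:harm} it is a single copy of $\tau\otimes\tau'$, equal to $N_d[\tau']$. Now apply \eqref{E:gen} to $\tau'$.
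\end{proof}

\begin{thm}\label{T:howe}
Let $\pi$ be an irreducible $(\g_1,K_1)$-module with $\Theta(\pi)\neq0$.
\begin{enumerate}
\item $\Theta(\pi)$ has finite length and a unique irreducible quotient $\theta(\pi)$, which occurs once in a composition series.
\item The lift of $\theta(\pi)$ to $G_1$ has $\pi$ as its unique irreducible quotient. The space of homomorphisms $\Pi\to\pi\otimes\theta(\pi)$ is one-dimensional.
\item $d(\theta(\pi))=d(\pi)$, and $\tau\mapsto\tau'$ is a multiplicity preserving bijection between the types of this degree in $\pi$ and in $\theta(\pi)$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a type $\tau$ of $\pi$ of degree $d(\pi)$. Let $\xi$ be any non-zero quotient of $\Theta(\pi)$, and apply Lemma \ref{L:quot} to $N=\pi\otimes\xi$. Then $d(\xi)=d(\pi)$, and $E$ is given by a tensor
\[
t\in A\otimes B,\qquad A=\Hom_{K_1}(\tau,\pi),\quad B=\Hom_{K_2}(\tau',\xi).
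\]
Let $A_0\subset A$ and $B_0\subset B$ be the smallest subspaces with $t\in A_0\otimes B_0$. Both have dimension equal to the rank of $t$. We have
\[
\tau\otimes A\otimes\xi=U(\g_2)E\subset\tau\otimes A_0\otimes\xi,\qquad
\pi\otimes\tau'\otimes B=U(\g_1)E\subset\pi\otimes\tau'\otimes B_0 .
\]
Thus $A=A_0$ and $B=B_0$. So $\tau'$ has the same finite, non-zero multiplicity $\dim A$ in every non-zero quotient of $\Theta(\pi)$, including $\Theta(\pi)$ itself.

It follows that no proper submodule of $\Theta(\pi)$ contains $\tau'$. Hence $\Theta(\pi)$ is generated by the finite-dimensional space $\Theta(\pi)[\tau']$, and the sum of all proper submodules is proper. The quotient by this sum is $\theta(\pi)$, and no other composition factor contains $\tau'$. An element $z\in Z(\g_2)^{K_2}$ acts on $\theta(\pi)$ by a scalar. It acts by the same scalar on $\Theta(\pi)[\tau']\cong\theta(\pi)[\tau']$, and therefore on $\Theta(\pi)$. By Harish-Chandra's theorem, a finitely generated $Z(\g_2)$-finite $(\g_2,K_2)$-module has finite length \cite[Chapter VII]{KV}. This proves (1).

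Since $\pi$ is a quotient of $\Theta(\theta(\pi))$, parts (2) and (3) follow from the above together with the same argument with the groups exchanged.
\end{proof}

A continuous map from the smooth globalization of $\Pi$ is determined by its restriction to $K$-finite vectors. So the correspondence of irreducible Casselman--Wallach representations is also one-to-one, with multiplicity one.

\smallskip

To decide which $\pi$ occur, we need two more facts. In case $\rO$, Proposition \ref{P:sign} gives, for every $K_1$-type $\eta$,
\begin{equation}\label{E:sign}
\Pi[\eta]\subset U(\g_1\oplus\g_2)\,\Pi_e,\qquad e=\deg(\eta\otimes\chi)+p_2-q_1 .
\end{equation}
In both cases, if $\tau$ is harmonic of degree $d$, Proposition \ref{P:rel} gives an exact sequence
\begin{equation}\label{E:pres}
U(\g_1)\otimes_{U(\fk_1)}F_1\to U(\g_1)\otimes_{U(\fk_1)}F_0\to\Theta(\tau')\to0 .
\end{equation}
Here $F_0$ and $F_1$ are $K_1$-modules, $F_0$ contains $\tau$, and every type $\eta$ of $F_1$ satisfies
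\begin{equation}\label{E:bound}
\begin{aligned}
&\deg\eta<d+p_1-p_2 &&(\text{case }\GL),\\
&\deg(\eta\otimes\chi)<d+q_1-p_2\ \text{ or }\ \deg\eta\leq d+2(p_1-q_2-1) &&(\text{case }\rO).
\end{aligned}
\end{equation}

\begin{thm}\label{T:occur}
Assume that $\dim V_1\leq\dim V_2$ and $p_2>0$. Let $\pi$ be a genuine irreducible $(\g_1,K_1)$-module. In case $\GL$, $\Theta(\pi)\neq0$. In case $\rO$, $\Theta(\pi)\neq0$ if and only if
\[
d(\pi)-d(\pi\otimes\chi)\leq n-\dim V_1 .
\]
\end{thm}

The assumption $p_2>0$ excludes only $V_1=P$, $V_2=Q$, where the answer is \eqref{E:types}.

\begin{proof}
In case $\rO$ we have $n-\dim V_1=p_2-q_1\geq0$ and $p_1<q_2$. Suppose that $\Theta(\pi)\neq0$, and take a type $\eta$ of $\pi$ with $\deg(\eta\otimes\chi)=d(\pi\otimes\chi)$. By \eqref{E:sign}, $\Pi_e$ has non-zero image in $\pi\otimes\Theta(\pi)$. Lemma \ref{L:quot} gives $e\geq d(\pi)$, which is the stated inequality.

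Now assume that we are in case $\GL$, or that the inequality holds. Let $\tau$ be a type of $\pi$ of degree $d=d(\pi)$. We claim that $\tau$ is harmonic. In case $\GL$ this follows from $p_1\leq p_2$. In case $\rO$ write $\tau=\sigma_1(\lambda)\otimes[\mu]$. Then $\lambda'_1+\lambda'_2\leq p_1<q_2$, and by \eqref{E:twist}
\[
d+q_1-2\ell(\mu)\geq d(\pi\otimes\chi)\geq d+q_1-p_2 .
\]
So $\ell(\mu)\leq p_2/2$, and the claim holds. By \eqref{E:bound}, no type of $F_1$ occurs in $\pi$. Hence \eqref{E:pres} gives
\[
\Hom_{\g_1,K_1}(\Theta(\tau'),\pi)\cong\Hom_{K_1}(F_0,\pi)\neq0 .
\]
Since $\Theta(\tau')$ is a direct summand of the $(\g_1,K_1)$-module $\Pi$, we conclude that $\Theta(\pi)\neq0$.
\end{proof}

In particular, in case $\GL$ with $p_1=p_2$, the map $\theta$ is a bijection between all genuine irreducible modules of the two groups. In case $\rO$, under the assumptions of the theorem, at least one of $\pi$ and $\pi\otimes\chi$ has a non-zero lift. By \eqref{E:twist}, both do if $p_2\geq2q_1$.

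\section{Generators for lifts of types}

This section proves \eqref{E:gen}, \eqref{E:harm} and \eqref{E:sign}. From now on all spaces are complexified. We use classical invariant theory as presented in \cite{Ho2}, and write $\bS_\lambda$ for Schur functors.

Until the end of Lemma \ref{L:tensor}, let $P$ and $Q$ have arbitrary dimensions $p$ and $q$. Weyl's theorem on traceless tensors says the following. The $\rO(Q)$-types in $Q^{\otimes m}$ have degree at most $m$. Those of degree less than $m$ make up the span of the tensors obtained by inserting the quadratic form in two positions. For $|\mu|=m$, the part of $\bS_\mu Q$ of degree $m$ is $[\mu]$ if $\mu'_1+\mu'_2\leq q$, and is zero otherwise.

The spin analogue is also known; compare \cite[Section 2]{SS}. Let $e_i$ be an orthonormal basis of $P$, with $e_i^2=1$ in the Clifford algebra $\Cl(P)$. Let $\Sigma$ be a finite-dimensional $\Cl(P)$-module. Define the insertion $\iota:\Sigma\to P\otimes\Sigma$ and the contraction $\kappa:P\otimes\Sigma\to\Sigma$ by
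\[
\iota(s)=\sum_i e_i\otimes e_is,\qquad \kappa(v\otimes s)=vs .
\]
Let $\iota_j$ and $\kappa_j$ be these maps in the $j$-th position of $P^{\otimes m}\otimes\Sigma$, and put $H_m=\bigcap_j\ker\kappa_j$.

\begin{lemma}\label{L:tensor}
The $\Spin(P)$-types in $P^{\otimes m}\otimes\Sigma$ have degree at most $m$. The part of degree $m$ is $H_m$, and the part of smaller degree is $\sum_j\operatorname{im}\iota_j$. For $|\lambda|=m$, the part of $\bS_\lambda P\otimes\sigma$ of degree $m$ is $\sigma(\lambda)$ if $\ell(\lambda)\leq p/2$, and is zero otherwise.
\end{lemma}
\begin{proof}
The first statement is clear from weights, and it shows that the image of $\iota_j$ has degree less than $m$. The maps $\iota_j$ and $\kappa_j$ are adjoint for suitable positive hermitian forms, so $H_m$ is a complement to the sum of these images.

Normalize the Casimir element to act by $(\nu,\nu+2\rho)$ on highest weight $\nu$. On a tensor product of two modules, let $\Omega$ be half the difference between the total Casimir and the sum of the Casimirs of the factors. On $P\otimes\Sigma$ we have
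\[
\Omega=-\tfrac12\sum_{i<j}(E_{ij}-E_{ji})\otimes e_ie_j=\tfrac12(1-\iota\kappa).
\]
Hence $\Omega$, for the factors $P^{\otimes m}$ and $\Sigma$, acts on $H_m$ by $m/2$. A constituent of $P^{\otimes m}\otimes\sigma$ has highest weight $\nu+w$, where $\nu$ is a highest weight in $P^{\otimes m}$ and $w$ is a weight of $\sigma$. If $w_0$ is the highest weight of $\sigma$, then $\Omega$ acts on this constituent by
\[
(\nu,w)-(\rho,w_0-w)\leq\tfrac12\sum_i|\nu_i|\leq \tfrac m2 .
\]
Equality holds exactly when $\sum|\nu_i|=m$, $w=w_0$, and $\nu_iw_i\geq0$ for all $i$. In that case $\nu+w$ has degree $m$. This proves the second statement.

Finally, $\bS_\lambda P$ has a highest weight with $\sum|\nu_i|=m$ only if $\ell(\lambda)\leq p/2$. That weight is $\lambda$, with either sign of the last entry when $\ell(\lambda)=p/2$. Exactly one such weight satisfies the sign condition.
\end{proof}

We return to $G$. Let $I=I_1\sqcup I_2$ index an orthonormal basis of $P_1\oplus P_2$. In case $\rO$ let $J=J_1\sqcup J_2$ do the same for $Q$, and in case $\GL$ put $J_k=I_k$. Then $\p$ is $P\otimes Q$, respectively $\Sym^2P$. It is spanned by elements $X_{ia}$ with $i\in I$ and $a\in J$, where $X_{ia}=X_{ai}$ in case $\GL$. Write
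\[
\p=\p_1\oplus\p_{12}\oplus\p_2,
\]
where $\p_{12}$ is spanned by the $X_{ia}$ with one index in each block. Embed $S$ in an irreducible $\Cl(P)$-module $\Sigma$, and put $S'=P\cdot S$. On $\Sym(\p)\otimes\Sigma$ consider the operators
\[
D_a=\sum_{i\in I}X_{ia}\otimes e_i,\qquad \Delta_{ij}=\sum_{a\in J}X_{ia}X_{ja}.
\]
The operators $\Delta_{ij}$ are used only in case $\rO$. Write $D_a=D_a^1+D_a^2$ and $\Delta_{ij}=\Delta^1_{ij}+\Delta^2_{ij}$, according to the block of the summation index. Put
\[
M^{c,b}=\Sym^c(\p_1)\otimes\Sym^b(\p_{12})\otimes S .
\]
A monomial in $M^{c,b}$ has $2c+b$ indices in the first block. By fixing the remaining indices, we see that $M^{c,b}$ is spanned by $K_1^+$-equivariant images of spaces $P_1^{\otimes u}\otimes Q_1^{\otimes v}\otimes S$ with $u+v=2c+b$. Weyl's theorem and Lemma \ref{L:tensor} therefore give the following.

\begin{lemma}\label{L:slots}
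The $K_1^+$-types of $M^{c,b}$ have degree at most $2c+b$. The part of smaller degree is spanned by the elements of $M^{c,b}$ of the form $D_a^1(f\otimes s')$ or $\Delta^1_{ij}(f\otimes s)$, where $f$ is a monomial, $s'\in S'$ and $s\in S$. \qed
\end{lemma}

For a sum $T$ of spin or half-spin modules of $\Spin(P)$, let $R(T)$ be the quotient of $\Sym(\p)\otimes T$ obtained by dividing each $\Sym^m(\p)\otimes T$ by its $\Spin(P)\times\rO(Q)$-types of degree less than $2m$. It is a graded $\Sym(\p)$-module. Put $R=R(S)$. By Lemma \ref{L:slots} with $V_1=V$, the module $R$ is defined by the relations $D_a(1\otimes s')=0$ and $\Delta_{ij}(1\otimes s)=0$.

\begin{prop}\label{P:gr}
We have $\gr\Pi\cong R$. Moreover, $\Pi$ extends to a $(\g,K)$-module in which $\rO(Q)$ acts trivially on $S$ and, for odd $n$, $\Pin(P)$ acts on $S=\Sigma$ through $\Cl(P)$.
\end{prop}
\begin{proof}
Since $\Pi$ is irreducible, $\Sym(\p)\otimes S$ maps onto $\gr\Pi$. The elements $D_a(1\otimes s')$ span a quotient of $Q\otimes S'$ in case $\rO$, and of $P\otimes S'$ in case $\GL$. The elements $\Delta_{ij}(1\otimes s)$ are $\SO(Q)$-invariant. The only type in \eqref{E:types} that can occur in these spans is $S$, and $S$ occurs only in $\Pi_0$. So $R$ maps onto $\gr\Pi$. Now
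\[
\Sym(P\otimes Q)=\bigoplus_\lambda\bS_\lambda P\otimes\bS_\lambda Q,\qquad \Sym(\Sym^2P)=\bigoplus_\lambda\bS_{2\lambda}P .
\]
By Lemma \ref{L:tensor} and Weyl's theorem, $R$ has exactly the types \eqref{E:types}. Hence the map is an isomorphism.

Consequently the kernel of $U(\g)\otimes_{U(\fk)}S\to\Pi$ is generated by lifts of the relations. In case $\rO$, by \eqref{E:types}, these can be taken to be $\sum_iX_{ia}\otimes e_is'$ and $\sum_aX_{ia}X_{ja}\otimes s-1\otimes s''$, for suitable $s''\in S$. Their span is $\rO(Q)$-stable, and hence so is the kernel. If $n$ is odd, $K$ is generated by its even part and a lift of $-1_V$. That lift acts on $U(\g)\otimes_{U(\fk)}S$ by a scalar. So the kernel is $K$-stable in all cases.
\end{proof}

\begin{prop}\label{P:gen}
For a $K_1$-type $\tau$, the $\Sym(\p_2)$-module $R[\tau]$ is generated by the images of the spaces $M^{c,b}[\tau]$ with $2c+b=\deg\tau$. In particular, \eqref{E:gen} holds.
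\end{prop}
\begin{proof}
The images of all $M^{c,b}$ span $R/\p_2R$. If $\deg\tau<2c+b$, then $M^{c,b}[\tau]$ lies in the span of the elements in Lemma \ref{L:slots}. In $R$ we may replace $D_a^1$ by $-D_a^2$, and $\Delta^1_{ij}$ by $-\Delta^2_{ij}$. If one of the subscripts is in the second block, the result lies in $\p_2R$. Otherwise it has fewer factors in $\p_1$. Induction on $c$ and the graded Nakayama lemma give the first statement. The generators lie in $R_{c+b}$ with $c+b\leq\deg\tau$, so \eqref{E:gen} follows by induction on the filtration.
\end{proof}

\begin{prop}\label{P:harm}
The part of $R/(\p_1+\p_2)R$ in graded degree $m$ is the sum of $\tau\otimes\tau'$ over the harmonic $\tau$ of degree $m$. That is, \eqref{E:harm} holds.
\end{prop}
\begin{proof}
Modulo $\p_1+\p_2$, the operator $D_a$ equals $D_a^1$ for $a\in J_2$, and $D_a^2$ for $a\in J_1$. Likewise $\Delta_{ij}$ equals $\Delta^1_{ij}$ for $i,j\in I_2$, equals $\Delta^2_{ij}$ for $i,j\in I_1$, and vanishes otherwise. Apply Lemma \ref{L:slots} to each block. It shows that the space in question is the part of $\Sym^m(\p_{12})\otimes S$ that has degree $m$ for both $K_1$ and $K_2$. In case $\rO$,
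\[
\Sym^m(\p_{12})=\bigoplus_{|\lambda|+|\mu|=m}\bS_\lambda P_1\otimes\bS_\mu Q_1\otimes\bS_\mu P_2\otimes\bS_\lambda Q_2 .
\]
In case $\GL$ it is the sum of $\bS_\lambda P_1\otimes\bS_\lambda P_2$ over $|\lambda|=m$. Tensor with each $\sigma_1\otimes\sigma_2\subset S$, and apply Lemma \ref{L:tensor} and Weyl's theorem.
\end{proof}

\begin{prop}\label{P:sign}
In case $\rO$, let $\eta$ be a $K_1$-type and $e=\deg(\eta\otimes\chi)+p_2-q_1$. Then $R[\eta]\subset\Sym(\p_1\oplus\p_2)R_{\leq e}$. In particular, \eqref{E:sign} holds.
\end{prop}
\begin{proof}
Write $\eta=\sigma(\lambda)\otimes[\mu]$ and $\ell=\ell(\mu)$. By Proposition \ref{P:gen} it is enough to treat $M^{c,b}[\eta]$ with $2c+b=\deg\eta$. Put $j=\ell-c$ and $t=2j-p_2$. Then $e=b-t$ by \eqref{E:twist}. If $t\leq0$ we are done, since $M^{c,b}$ maps into $\Sym^c(\p_1)R_b$.

Let $t>0$. The space $M^{c,b}[\eta]$ comes from tensor spaces with exactly $|\mu|$ factors $Q_1$. The $[\mu]$-isotypic part of $Q_1^{\otimes|\mu|}$ lies in the span of tensors that are alternating in some $\ell$ positions. Of the corresponding $\ell$ factors $X_{ia}$, at most $c$ are in $\p_1$, so at least $j$ are in $P_2\otimes Q_1$. Thus $M^{c,b}[\eta]$ lies in the span of the elements
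\[
f\cdot\det(X_{i_\alpha a_\beta})_{1\leq\alpha,\beta\leq j}\otimes s,\qquad i_\alpha\in I_2,\ a_\beta\in J_1,\ f\in\Sym^c(\p_1)\Sym^{b-j}(\p_{12}).
\]
For fixed $a_\beta$, the element $\det\otimes s$ is the image of an element of $\Lambda^jP_2\otimes S\subset P_2^{\otimes j}\otimes S$. We may assume $j\leq p_2$. Since $\Lambda^jP_2\cong\Lambda^{p_2-j}P_2$, the $\Spin(P_2)$-types of $\Lambda^jP_2\otimes S$ have degree at most $p_2-j=j-t$. By Lemma \ref{L:tensor}, applied $t$ times, $\det\otimes s$ is a sum of terms
\[
D^2_{a_{\beta_1}}\cdots D^2_{a_{\beta_t}}v,\qquad v\in\Sym^{j-t}(\p)\otimes\Sigma .
\]
In $R$ the leftmost $D^2_a$ can be replaced by $-D^1_a$, which anticommutes with the remaining operators $D^2_{a'}$. Repeating this, we replace all $t$ operators. As $a_\beta\in J_1$, the image of $\det\otimes s$ lies in $\Sym^t(\p_1)R_{j-t}$. So $M^{c,b}[\eta]$ maps into $\Sym(\p_1)R_{b-t}$, as required. Again, \eqref{E:sign} follows by induction on the filtration.
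\end{proof}

\section{Relations for lifts of types}

It remains to prove \eqref{E:pres} and \eqref{E:bound}. For a vector space $W$, let $A(W)$ be the enveloping algebra of the Lie superalgebra $W\oplus\Sym^2W$. It is generated by $W$, subject to the relations that all $uv+vu$ are central. Put
\[
\F(P,W)=\Sym(P\otimes W)\otimes\Cl(P).
\]
The algebra $A(W)$ maps to $\F(P,W)$ by $u\mapsto D_u=\sum_i(e_i\otimes u)\otimes e_i$, and acts on it by left multiplication. This commutes with $\Spin(P)$, which acts on $\Cl(P)$ by left multiplication. Similarly, $\Sym(\Sym^2W)$ acts on $\Sym(Q\otimes W)$ through the $\rO(Q)$-invariants.

We need a bound on the first syzygies of these modules. The full resolutions are the subject of \cite{SSW} and \cite{SS}, but the following weak form has a direct proof. In it, $p=\dim P$ and $q=\dim Q$ are arbitrary, and $x,x',z$ denote non-negative integers.

\begin{lemma}\label{L:syz}
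\begin{enumerate}
\item The sum of the $\Spin(P)$-types of degree $k$ in $\F(P,W)$ has a graded $\GL(W)$-equivariant free presentation over $A(W)$ with the following property. Each $\GL(W)$-type of generators occurs in $W^{\otimes k}$, and each type of relations occurs in some
\[
\Lambda^{p+1-x}W\otimes W^{\otimes z},\qquad x+z\leq k.
\]
\item The same holds for the sum of the $\rO(Q)$-types of degree $k$ in $\Sym(Q\otimes W)$, over $\Sym(\Sym^2W)$, with relations in
\[
\Lambda^{q+1-x}W\otimes\Lambda^{q+1-x'}W\otimes W^{\otimes z},\qquad x+x'+z\leq k.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By minimal presentations these are statements about $\Tor_0$ and $\Tor_1$, so they pass to direct sums and direct summands.

(1) Let $\rO(P)$ act on $\Cl(P)$ and on $\F(P,W)$ by algebra automorphisms. The category $\mathcal C$ of rational $\rO(P)$-equivariant right $\Cl(P)$-modules is semisimple. It contains $\F(P,W)$ and the spaces $P^{\otimes m}\otimes\Cl(P)$. Insertions, contractions and the operators from $A(W)$ are morphisms. Morphisms commute with $\Spin(P)$, because $g\in\Spin(P)$ acts as an automorphism followed by right multiplication by $g$. By repeated use of Lemma \ref{L:tensor}, the part of $\F(P,W)$ of degree $k$ is a sum of images of $H_k\subset P^{\otimes k}\otimes\Cl(P)$. It is therefore a direct summand of a finite multiple of
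\[
L=\Hom_{\mathcal C}(H_k,\F(P,W)),
\]
and it suffices to treat $L$.

We claim that, for any vector space $Z$, the algebra $B=\F(P,Z)^{\rO(P)}$ is
\begin{equation}\label{E:inv}
B=A(Z)/A(Z)\Lambda^{p+1}Z ,
\end{equation}
where $\Lambda^cZ$ is embedded by antisymmetrized products (compare \cite{DK}). An invariant $f$ generates a $\Spin(P)$-submodule of $f\,\Cl(P)$, whose types have degree $0$. If $f$ is homogeneous of positive polynomial degree, then $f=\sum D_uf_u$ by Lemma \ref{L:tensor}, and by averaging we can take the $f_u$ invariant. Since $\Cl(P)^{\rO(P)}=\C$, induction shows that $A(Z)\to B$ is onto.

By the Poincar\'e--Birkhoff--Witt theorem and Pieri's rule, $A(Z)\cong\Lambda Z\otimes\Sym(\Sym^2Z)$ contains every $\bS_\lambda Z$ once. Let $w_c$ be the antisymmetrized product of the first $c$ basis vectors. The product of the $w_{\lambda'_j}$, in any order, becomes a unit when the first $\ell(\lambda)$ basis vectors are specialized to orthonormal vectors in a Clifford algebra. So it is a non-zero highest weight vector of weight $\lambda$, and it is non-zero in $B$ if $\ell(\lambda)\leq p$. If $\ell(\lambda)>p$, put $w_{\ell(\lambda)}$ last to see that $\bS_\lambda Z\subset A(Z)\Lambda^{p+1}Z$. Since $\Lambda^{p+1}Z$ vanishes in $B$, this proves \eqref{E:inv}.

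Take $Z=W\oplus Y$, where $Y$ has a basis $y_1,\dots,y_k$. Then $\Hom_{\mathcal C}(P^{\otimes k}\otimes\Cl(P),\F(P,W))$ is the part of $B$ multilinear in the $y_j$. The morphisms that factor through $\kappa_j$ form the multilinear part of $By_j$. By semisimplicity, $L$ is the multilinear part of $B/BY$. Now
\[
A(Z)=A(W)\otimes\Sym(W\otimes Y)\otimes A(Y),
\]
so the multilinear part of $A(Z)/A(Z)Y$ is the free module $A(W)\otimes W^{\otimes k}$. By \eqref{E:inv}, the relations of $L$ are generated over $A(W)$ by the image of the multilinear part of $\Sym(W\otimes Y)\otimes A(Y)\otimes\Lambda^{p+1}Z$. If $z$ of the $y_j$ are in the first factor and $x$ are in the last, we get copies of $\Lambda^{p+1-x}W\otimes W^{\otimes z}$, as claimed.

(2) In the same way, it suffices to treat the module of $\rO(Q)$-maps from the traceless tensors in $Q^{\otimes k}$ to $\Sym(Q\otimes W)$. This is the multilinear part of $B/(\Sym^2Y)$, where now $B=\Sym(Q\otimes Z)^{\rO(Q)}$. By the fundamental theorems for $\rO(Q)$, the algebra $B$ is $\Sym(\Sym^2Z)$ modulo the minors of size $q+1$. So the generators are $W^{\otimes k}$, and the relations come from the multilinear part of $\Sym(W\otimes Y)\otimes\Lambda^{q+1}Z\otimes\Lambda^{q+1}Z$.
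\end{proof}

\begin{prop}\label{P:rel}
Let $\tau$ be a harmonic $K_1$-type of degree $d$. Then $\Theta(\tau')$ has a presentation \eqref{E:pres} in which $F_0$ contains $\tau$ and the types of $F_1$ satisfy \eqref{E:bound}.
\end{prop}
\begin{proof}
We have $\gr\Theta(\tau')=\Hom_{K_2}(\tau',R)$. Put $F_j=\Tor_j^{\Sym(\p_1)}(\C,\gr\Theta(\tau'))$. These are the generators and relations of a minimal graded presentation. Lifting first the generators and then the relations, $K_1$-equivariantly, gives \eqref{E:pres}. By Proposition \ref{P:harm}, $F_0$ contains $\tau$.

Let $R^{(d)}$ be the sum of the $K_2^+$-types of degree $d$ in $R(\Cl(P))$. Since $S$ is a summand of $\Cl(P)$, the $(\Sym(\p_1),K_1^+)$-module $\gr\Theta(\tau')$ is a summand of $R^{(d)}$. So it is enough to prove \eqref{E:bound} for the types of $\Tor_1^{\Sym(\p_1)}(\C,R^{(d)})$.

Let $W$ have dimension $2n+1$. Define a group $H$, a module $\F$ and an algebra $A$ by
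\begin{align*}
H&=\GL(W), & \F&=\F(P,W^*)\otimes\Sym(Q\otimes W), & A&=A(W^*)\otimes\Sym(\Sym^2W)
\end{align*}
in case $\rO$, and by $H=\rO(W)$, $\F=\F(P,W)$, $A=A(W)$ in case $\GL$. By the fundamental theorems for $H$, we have $\F^H=\Sym(\p)\otimes\Cl(P)$. Let $A_+$ be the augmentation ideal. By Lemma \ref{L:tensor} and Weyl's theorem, $A_+\F$ is the sum of the types whose degree is less than their polynomial degree. Hence
\[
R(\Cl(P))=(\F/A_+\F)^H .
\]

Define $\F_i$ in the same way from $P_i$ and $Q_i$. Then $\F=\F_1\otimes\F_2$ and $D_u=D_u^1\otimes1+\epsilon\otimes D_u^2$, where $\epsilon$ is the parity operator of $\Cl(P_1)$. Make $\F_1$ a right $A$-module by letting an odd generator $u$ act by $-D_u^1\epsilon$ and, in case $\rO$, letting $\Sym^2W$ act by the negative of its usual action. This commutes with $K_1^+$ and $\Sym(\p_1)$, and $\F/A_+\F=\F_1\otimes_A\F_2$. We arrive at the see-saw identity
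\[
R^{(d)}=\big(\F_1\otimes_A\F_2^{(d)}\big)^H,
\]
where $\F_2^{(d)}$ is the sum of the $K_2^+$-types of degree $d$ in $\F_2$.

Lemma \ref{L:syz} gives a presentation $A\otimes E_1\to A\otimes E_0\to\F_2^{(d)}\to0$; in case $\rO$ we take tensor products of the presentations in (1) and (2). Each $H$-type of $E_1$ occurs in a space $E$ of one of the forms
\begin{align*}
\text{(i)}\quad&\Lambda^{p_2+1-x}W^*\otimes T, && x+z\leq d,\\
\text{(ii)}\quad&\Lambda^{q_2+1-x}W\otimes\Lambda^{q_2+1-x'}W\otimes T, && x+x'+z\leq d,
\end{align*}
where $T$ is a tensor product of $z$ factors $W$ or $W^*$. In case $\GL$ only (i) occurs, and $W^*=W$. Tensoring with $\F_1$ and taking invariants, we obtain an exact sequence
\[
(\F_1\otimes E_1)^H\to(\F_1\otimes E_0)^H\to R^{(d)}\to0 .
\]
By classical separation of variables \cite{Ho2}, $\F_1$ is free over $\Sym(\p_1)$ when $\dim W\geq p_1+q_1$ in case $\rO$, and when $\dim W\geq2p_1$ in case $\GL$. Our $W$ satisfies this. So the middle term is a graded summand of a free module, and is free. It follows that every type $\eta$ of $\Tor_1^{\Sym(\p_1)}(\C,R^{(d)})$ occurs in $(\F_1\otimes E)^H/\p_1(\F_1\otimes E)^H$, for some $E$ as in (i) or (ii).

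By the first fundamental theorem for $H$, this quotient is spanned by images of the following $K_1^+$-modules. Contract some pairs of factors of $E$ with each other. Replace each remaining $W$ by $P_1$ and, in case $\rO$, each remaining $W^*$ by $Q_1$. Then tensor with $\Cl(P_1)$. Two factors of the exterior powers cannot be contracted with each other: in case $\rO$ they are not dual, and in case $\GL$ the contraction vanishes by antisymmetry. So if $t$ of these factors are contracted, at most $z-t$ factors of $T$ remain. Each of the latter raises the degree by at most one.

For (i) in case $\rO$, the exterior power becomes $\Lambda^cQ_1\cong\chi\otimes\Lambda^{q_1-c}Q_1$, with $c=p_2+1-x-t$. Hence
\[
\deg(\eta\otimes\chi)\leq(q_1-c)+(z-t)\leq d+q_1-p_2-1 .
\]
For (i) in case $\GL$ it becomes $\Lambda^cP_1\cong\Lambda^{p_1-c}P_1$, and the same count gives $\deg\eta\leq d+p_1-p_2-1$. For (ii) we get $\Lambda^cP_1\otimes\Lambda^{c'}P_1$ with $c+c'=2q_2+2-x-x'-t$, and so
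\[
\deg\eta\leq(2p_1-c-c')+(z-t)\leq d+2(p_1-q_2-1).
\]
These are the bounds \eqref{E:bound}.
\end{proof}

\begin{thebibliography}{BFG2}

\bibitem[BFG1]{BFG1} D. Bump, S. Friedberg and D. Ginzburg, \emph{Small representations for odd orthogonal groups}, Int. Math. Res. Not. (2003), no. 25.

\bibitem[BFG2]{BFG2} D. Bump, S. Friedberg and D. Ginzburg, \emph{Lifting automorphic representations on the double covers of orthogonal groups}, Duke Math. J. 131 (2006).

\bibitem[DK]{DK} V. Drensky and P. Koshlukov, \emph{Weak polynomial identities for a vector space with a symmetric bilinear form}, in Mathematics and Education in Mathematics, Sofia, 1987.

\bibitem[GW]{GW} Z. Geng and K. Wu, \emph{Multiplicity one property for archimedean theta correspondence}, arXiv:2609.26630.

\bibitem[Ho1]{Ho1} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989), 535--552.

\bibitem[Ho2]{Ho2} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. 8 (1995).

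\bibitem[KP]{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[KV]{KV} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem[Lei]{Lei} Y. Lei, \emph{Theta liftings of non-generic representations on double covers of orthogonal groups}, arXiv:2104.08162.

\bibitem[LS1]{LS1} H. Y. Loke and G. Savin, \emph{The smallest representations of nonlinear covers of odd orthogonal groups}, Amer. J. Math. 130 (2008).

\bibitem[LS2]{LS2} H. Y. Loke and G. Savin, \emph{Dual pair correspondences for non-linear covers of orthogonal groups}, J. Funct. Anal. 255 (2008).

\bibitem[Lu]{Lu} A. Lucas, \emph{Small unitary representations of the double cover of $\mathrm{SL}(m)$}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[SS]{SS} S. Sam and A. Snowden, \emph{Infinite rank spinor and oscillator representations}, arXiv:1604.06368.

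\bibitem[SSW]{SSW} S. Sam, A. Snowden and J. Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. 19 (2013).

\bibitem[Sa1]{Sa1} G. Savin, \emph{Howe duality for the dual pair $\mathrm{SL}_2(\R)\times F_{4,1}$: a ping-pong of $K$-types}, arXiv preprint, August 2025.

\bibitem[Sa2]{Sa2} G. Savin, \emph{Long-root $\mathrm{SL}_2$ dual pairs in split exceptional groups}, arXiv:2611.08716.

\bibitem[Ts]{Ts} W.-Y. Tsai, \emph{Some genuine small representations of a nonlinear double cover}, arXiv:1412.4274.

\end{thebibliography}

\end{document}
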